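\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Hol}{Hol}

\title[A direct proof of the shift-invariant sampling theorem]
{A direct proof of the shift-invariant sampling theorem for two-sided small Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belov and Mironov proved that a separated set is shift-invariant sampling for the
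two-sided small Fock space $\mathcal{F}^p_\alpha$, $0<p\le\infty$, exactly when its
lower logarithmic density exceeds $2\alpha$. We give a short elementary proof, which is
the same for all $p$. Sufficiency comes from one contour integral. Necessity, the
critical density included, comes from an explicit Laurent polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and main result}
We first recall the spaces, the sampling property and the density considered by Belov
and Mironov \cite{BM}. Then we state their theorem, outline the new proof, and say where
its ingredients come from.

\subsubsection{Small Fock spaces}
Let $\C_0=\C\setminus\{0\}$, and write $x_z=\log|z|$ for $z\in\C_0$. The parameters
$\alpha>0$ and $0<p\le\infty$ are fixed throughout, with $2/p=0$ when $p=\infty$.

\begin{definition}
\emph{The two-sided small Fock space} $\F^p_\alpha$ consists of all $f\in\Hol(\C_0)$ with
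\begin{equation*}
    \|f\|_{\F^p_\alpha}=\bigl\|f(z)e^{-\alpha x_z^2}\bigr\|_{L^p(\C_0,\,dA)}<\infty,
\end{equation*}
where $dA$ stands for area measure.
\end{definition}

\subsubsection{Sampling and shift-invariant sampling}
For $\Lambda\subset\C_0$ put
\begin{equation*}
    \|f|_\Lambda\|_{p,\alpha}
    =\bigl\|f(\lambda)|\lambda|^{2/p}e^{-\alpha x_\lambda^2}\bigr\|_{\ell^p(\Lambda)}.
\end{equation*}
The sets $c\Lambda$, $c\in\C_0$, are called the \emph{shifts} of $\Lambda$.

\begin{definition}
The set $\Lambda$ is \emph{sampling} (SS) for $\F^p_\alpha$ if, for some $A,B>0$,
\begin{equation}\label{eq: sampling}
    A\|f|_\Lambda\|_{p,\alpha}\le\|f\|_{\F^p_\alpha}\le B\|f|_\Lambda\|_{p,\alpha},
    \quad f\in\F^p_\alpha.
\end{equation}
It is \emph{shift-invariant sampling} (ShS) if the sets $c\Lambda$, $c>0$, are SS with
common constants $A,B$.
\end{definition}

Rotations are isometries of $\F^p_\alpha$, so allowing complex $c$ gives the same notion.

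\subsubsection{Overview}
Descriptions of sampling sets by density begin with Beurling \cite{Beurling}. For the
Bargmann--Fock space they are due to Lyubarskii \cite{Lyu}, Seip \cite{Seip}, and Seip
and Wallst\'en \cite{SW}. Small Fock spaces behave differently, because they have
complete interpolating sequences, and these are sampling at the critical density. See
Borichev and Lyubarskii \cite{BL}, Baranov, Dumont, Hartmann and Kellay \cite{BDHK},
Mironov \cite{Mir}, and, for more general weights, Kellay and Omari \cite{KO}. Abreu,
Luef and Ziyat \cite{ALZ} apply Beurling's method to a closely related Fock space on the
flat cylinder.

Sampling on all shifts of a set arises in the study of Gabor frames \cite{GRS}. The work
of Baranov and Belov \cite{BB} on such frames covers $p=2$ and sets lying on a
logarithmic spiral. The general case was settled in \cite{BM}. There, $p=\infty$ is
treated first, by balayage and weak limits of sets. The result is then carried over to
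finite $p$ with the help of a duality argument, the density of Laurent polynomials, and
the description of complete interpolating sequences from \cite{Mir}.

\subsubsection{Logarithmic density}
Distances in $\C_0$ are measured by
\begin{equation*}
    d_{\log}(z,w)=|x_z-x_w|+\left|\frac{z}{|z|}-\frac{w}{|w|}\right|.
\end{equation*}

\begin{definition}
A set $\Lambda\subset\C_0$ is \emph{separated}, with constant $d\in(0,1]$, if
$d_{\log}(\lambda,\lambda')\ge d$ for all distinct $\lambda,\lambda'\in\Lambda$. Its
\emph{lower logarithmic density} is
\begin{equation*}
    D^-_{\log}(\Lambda)=\liminf_{R\to\infty}\ \inf_{t\in\R}
    \frac{\#\{\lambda\in\Lambda: t\le x_\lambda\le t+R\}}{R}.
\end{equation*}
\end{definition}

Shifts change neither the separation constant nor the density.

\subsubsection{Main result}
We prove the following statement, which combines Theorems 1 and 2 of \cite{BM} with the
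observation made there that the uniformity of the constants is automatic.

\begin{thrm}[Belov--Mironov]\label{thrm: main}
Let $0<p\le\infty$. For a separated set $\Lambda\subset\C_0$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
    \item $D^-_{\log}(\Lambda)>2\alpha$;
    \item $\Lambda$ is ShS for $\F^p_\alpha$;
    \item $c\Lambda$ is SS for $\F^p_\alpha$ for every $c>0$.
\end{enumerate}
\end{thrm}

The only tools from complex analysis are the residue theorem, Jensen's formula for a
linear factor, and the subharmonicity of $|f|^p$. We use no weak limits of sets, no
duality and no interpolating sequences, and we never transfer sampling from one exponent
to another.

\subsubsection*{The idea of the proof}
Away from its zeros, the canonical product of a separated set is comparable to
$e^{u(x_z)}$, where $u$ is convex and piecewise linear, and its slope counts the points.
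Both implications come from comparing $u$ with a parabola.

If $D^-_{\log}(\Lambda)>2\alpha$, then $u(x)-\alpha x^2$ grows quadratically, and the
Lagrange interpolation formula converges rapidly. Centering this formula at the point
of evaluation gives a pointwise bound that serves every $p$. This is the method of Seip
and Wallst\'en \cite{SW}.

If $D^-_{\log}(\Lambda)\le2\alpha$, we touch the graph of $u$ from above by a parabola
with leading coefficient slightly larger than $\alpha$, and move the point of contact to
$x=0$. Then we stretch a finite part of $\Lambda$ slightly in the $x$ direction. The
product over the stretched set is small near $x=0$ on $\Lambda$, since its zeros have
hardly moved. Far from $x=0$ it is small compared with $e^{\alpha x^2}$, since
stretching lowers the parabola.

Polynomials with slightly dilated zeros were used in this way for square lattices in the
Bargmann--Fock space by Borichev, Gr\"ochenig and Lyubarskii \cite[Section 4]{BGL}, with
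the same dilation rate $L^{-3/2}$ as below. Laurent polynomials with undilated zeros
give the non-strict density bound in \cite[Proposition 3]{BM}. What we add is the choice
of the center, Lemma \ref{lem: center}. It makes the dilation work for an arbitrary
separated set, and so yields the strict inequality directly.

\subsection*{Notation}
We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$.
Unless stated otherwise, $C$ depends only on $\alpha$, $p$ and the separation constant
$d$. Also, $t_+=\max(t,0)$.

\subsection*{Organization of the paper}
In Section \ref{sect: prelim} we put the problem in an invariant form and prove two
standard estimates. Theorem \ref{thrm: main} is proved in Section \ref{sect: proof}.

\section{Preliminary results}\label{sect: prelim}

The two lemmas of this section are known in various forms, see
\cite[Proposition 4]{BM} for the first and \cite{BL,BDHK,Mir} for the second. We prove
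both.

A separated set $\Gamma$ has at most $M=M(d)$ points in each annulus $t\le x_z\le t+1$.
Hence, for any non-increasing $h\ge0$,
\begin{equation}\label{eq: count}
    \sum_{\gamma\in\Gamma}h(|x_\gamma-t|)\le2M\sum_{n\ge0}h(n),\quad t\in\R.
\end{equation}

\subsection{Shift-invariance}
For $\beta\in\R$, let $\W_\beta$ be the set of functions
\begin{equation}\label{eq: F}
    F(z)=|f(z)|e^{\beta x_z-\alpha x_z^2},\quad f\in\Hol(\C_0),
\end{equation}
and let $\W=\bigcup_\beta\W_\beta$. An integer power of $z$ can be absorbed into $f$, so
every $F\in\W$ has a representation \eqref{eq: F} with $0\le\beta<1$. Expanding
$(x_z+x_c)^2$ shows that $F\mapsto F(c\,\cdot)$ maps $\W_\beta$ onto
$\W_{\beta-2\alpha x_c}$. In particular, $\W$ is invariant under all shifts.

So is the measure $d\mu=|z|^{-2}dA=dx\,d\theta$, where $z=e^{x+i\theta}$. Let $\|F\|_p$
and $\|F\|_{p,\Lambda}$ be the (quasi)norms of $F$ in $L^p=L^p(\mu)$ and in
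$\ell^p(\Lambda)$. For $\beta=2/p$ they equal $\|f\|_{\F^p_\alpha}$ and
$\|f|_\Lambda\|_{p,\alpha}$. Moreover, $\|F\|_{p,c\Lambda}=\|F(c\,\cdot)\|_{p,\Lambda}$.
Thus, \eqref{eq: sampling} for the set $c\Lambda$ says exactly that
\begin{equation}\label{eq: invariant}
    A\|F\|_{p,\Lambda}\le\|F\|_p\le B\|F\|_{p,\Lambda}
\end{equation}
for all $F\in\W_{2/p-2\alpha x_c}\cap L^p$. Consequently, \emph{$\Lambda$ is ShS if and
only if \eqref{eq: invariant} holds, with some $A,B>0$, for all $F\in\W\cap L^p$.}

The left inequality in \eqref{eq: invariant} is true for every separated set, even with
$F$ on the left replaced by
\begin{equation*}
    F^*(z)=\max_{|w|=|z|}F(w).
\end{equation*}

\begin{lem}\label{lem: upper}
If $\Lambda$ is separated and $F\in\W$, then $\|F\|_\infty\lesssim\|F\|_p$ and
$\|F^*\|_{p,\Lambda}\lesssim\|F\|_p$.
\end{lem}

\begin{proof}
We may assume $p<\infty$. Take $0\le\beta<1$ in \eqref{eq: F}. Then $F\asymp|f|$ in the
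disc $|w-1|<1/2$, so the subharmonicity of $|f|^p$ gives
$F(1)^p\lesssim\int_{|x_w|\le1}F^p\,d\mu$. Applying this to $F(c\,\cdot)$ for all $c$
with $|c|=|z|$, we get
\begin{equation*}
    F^*(z)^p\lesssim\int_{|x_w-x_z|\le1}F(w)^p\,d\mu(w).
\end{equation*}
The first claim follows. For the second, sum over $z\in\Lambda$ and note that each $w$
is counted at most $2M$ times.
\end{proof}

\subsection{Canonical products}
For a separated set $\Gamma$, finite or infinite, put
\begin{gather*}
    G_\Gamma(z)=\prod_{x_\gamma\ge0}\left(1-\frac z\gamma\right)
                \prod_{x_\gamma<0}\left(1-\frac\gamma z\right),\\
    u_\Gamma(x)=\sum_{x_\gamma\ge0}(x-x_\gamma)_+ +\sum_{x_\gamma<0}(x_\gamma-x)_+,
\end{gather*}
where $\gamma$ runs over $\Gamma$. By \eqref{eq: count}, the product converges locally
uniformly in $\C_0$. Its zeros are simple and form the set $\Gamma$. Note that
$u_\Gamma(0)=0$.

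\begin{lem}\label{lem: product}
$|G_\Gamma(z)|\asymp e^{u_\Gamma(x_z)}\min\bigl(1,d_{\log}(z,\Gamma)\bigr)$ for
$z\in\C_0$.
\end{lem}

\begin{proof}
Set $\sigma_\gamma=|z-\gamma|/\max(|z|,|\gamma|)$ and $r_\gamma=e^{-|x_z-x_\gamma|}$.
Comparing factor by factor, we see that
$|G_\Gamma(z)|=e^{u_\Gamma(x_z)}\prod_\gamma\sigma_\gamma$. Also,
\begin{equation*}
    |\sigma_\gamma-1|\le r_\gamma,\qquad
    \sigma_\gamma^2=(1-r_\gamma)^2
    +r_\gamma\left|\frac z{|z|}-\frac\gamma{|\gamma|}\right|^2.
\end{equation*}
If $|x_z-x_\gamma|>1$, then $|\log\sigma_\gamma|\lesssim r_\gamma$, so by
\eqref{eq: count} the product of these $\sigma_\gamma$ is $\asymp1$. At most $2M$
factors remain, and for them $\sigma_\gamma\asymp d_{\log}(z,\gamma)\le3$. Each is
$\asymp1$ unless $d_{\log}(z,\gamma)<d/2$. This can happen for only one $\gamma$, the
point of $\Gamma$ nearest to $z$.
\end{proof}

\section{Proof of Theorem \ref{thrm: main}}\label{sect: proof}

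Clearly (ii) implies (iii). We show that (i) implies (ii), and that (iii) fails when (i)
does.

\subsection{Sufficiency}
Fix $a$ with $2\alpha<2a<D^-_{\log}(\Lambda)$. There is $C_0$ such that
\begin{equation}\label{eq: dense}
    \#\{\lambda\in\Lambda: x_\lambda\in I\}\ge2a|I|-C_0
\end{equation}
for every bounded interval $I$. In this subsection constants may also depend on $a$ and
$C_0$.

\begin{prop}\label{prop: pointwise}
For every bounded $F\in\W$,
\begin{equation*}
    F(z)\lesssim\sup_{\lambda\in\Lambda}F(\lambda)e^{-|x_\lambda-x_z|},\quad z\in\C_0.
\end{equation*}
\end{prop}

\begin{proof}
Passing to $F(z\,\cdot)$ and $z^{-1}\Lambda$ preserves $d$, $a$ and $C_0$, so let $z=1$.
We may assume that $1\notin\Lambda$, as otherwise the claim is trivial. Write $F$ as in
\eqref{eq: F} with $0\le\beta<1$, and put $G=G_\Lambda$, $u=u_\Lambda$.

The function $u$ decreases for $x<0$ and increases for $x>0$, and $|u'(x)|$ counts the
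points with $x_\lambda$ between $0$ and $x$. Integrating \eqref{eq: dense} gives
$u(x)\ge ax^2-C_0|x|$. Since $a>\alpha$,
\begin{equation}\label{eq: decay}
    |f(w)|e^{-u(x_w)}\le F(w)e^{-(a-\alpha)x_w^2+(C_0+1)|x_w|}
    \lesssim F(w)e^{-2|x_w|}.
\end{equation}

For $n\in\Z$, choose $t_n\in[n,n+1]$ at distance at least $1/(2M+2)$ from all
$x_\lambda$. By Lemma \ref{lem: product} and \eqref{eq: decay},
$|f/G|\lesssim\|F\|_\infty e^{-2|t_n|}$ on the circle $x_w=t_n$. Hence the integral of
$\frac{f(w)\,dw}{(w-1)G(w)}$ over this circle tends to $0$ as $n\to\pm\infty$. The
residue theorem in the annuli $t_{-n}<x_w<t_n$ therefore gives
\begin{equation}\label{eq: Lagrange}
    |f(1)|\le\sum_{\lambda\in\Lambda}
    \frac{|f(\lambda)|\,|G(1)|}{|1-\lambda|\,|G'(\lambda)|}.
\end{equation}
Split off the factor of $G$ that vanishes at $\lambda$, and apply Lemma
\ref{lem: product} to $\Lambda\setminus\{\lambda\}$:
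\begin{equation*}
    |\lambda G'(\lambda)|=|G_{\Lambda\setminus\{\lambda\}}(\lambda)|
    \asymp e^{u(x_\lambda)},\qquad
    |G(1)|\le\frac{|1-\lambda|}{|\lambda|}\,|G_{\Lambda\setminus\{\lambda\}}(1)|
    \lesssim\frac{|1-\lambda|}{|\lambda|}.
\end{equation*}
Inserting this in \eqref{eq: Lagrange}, and using \eqref{eq: decay} and
\eqref{eq: count}, we obtain
\begin{equation*}
    F(1)=|f(1)|\lesssim\sum_{\lambda\in\Lambda}|f(\lambda)|e^{-u(x_\lambda)}
    \lesssim\sum_{\lambda\in\Lambda}F(\lambda)e^{-2|x_\lambda|}
    \lesssim\sup_{\lambda\in\Lambda}F(\lambda)e^{-|x_\lambda|}.\qedhere
\end{equation*}
\end{proof}

Now let $F\in\W\cap L^p$. By Lemma \ref{lem: upper}, $F$ is bounded and satisfies the
left inequality in \eqref{eq: invariant}. The right one is immediate from Proposition
\ref{prop: pointwise} if $p=\infty$, while for $p<\infty$
\begin{equation*}
    \|F\|_p^p\lesssim\sum_{\lambda\in\Lambda}F(\lambda)^p
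    \int_{\C_0}e^{-p|x_\lambda-x_z|}\,d\mu(z)=\frac{4\pi}{p}\|F\|_{p,\Lambda}^p.
\end{equation*}
Thus $\Lambda$ is ShS.

\subsection{Necessity}
Everything follows from the existence of suitable test functions.

\begin{prop}\label{prop: test}
Let $\Lambda$ be separated with $D^-_{\log}(\Lambda)\le2\alpha$. For every $L>1$ there
is a non-zero $F_L\in\W\cap L^p$ such that
\begin{equation}\label{eq: test}
    \|F_L\|_{p,e^t\Lambda}\lesssim\bigl(L^{-1/2}+|t|\bigr)\|F_L\|_p,\quad |t|\le1.
\end{equation}
\end{prop}

With $t=0$ and $L\to\infty$, this contradicts \eqref{eq: invariant}, so $\Lambda$ is not
ShS. The parameter $t$ is needed only to find a single shift that is not SS. Let
$F_L\in\W_{\beta_L}$ with $0\le\beta_L<1$, and let $L\to\infty$ along a sequence for
which $\beta_L$ has a limit $\beta$. Put $t_L=(\beta_L-\beta)/(2\alpha)$, so that
$t_L\to0$. The functions $H_L=F_L(e^{t_L}\,\cdot)$ all lie in $\W_\beta$, and
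$\|H_L\|_{p,\Lambda}/\|H_L\|_p\to0$ by \eqref{eq: test}. Hence $c\Lambda$ is not SS when
$2/p-2\alpha\log c=\beta$, and (iii) fails.

It remains to prove Proposition \ref{prop: test}.

\subsubsection{Choice of the center}
First we find a shift for which a large finite part of the set obeys a quadratic bound
with no error term.

\begin{lem}\label{lem: center}
Let $\Lambda$ be separated, $D^-_{\log}(\Lambda)<2a$ and $T>0$. There are $c>0$ and a
finite set $\Gamma\subset c\Lambda$, containing all $\lambda\in c\Lambda$ with
$|x_\lambda|\le T$, such that
\begin{equation*}
    u_\Gamma(x)\le ax^2,\quad x\in\R.
\end{equation*}
\end{lem}

\begin{proof}
Since $D^-_{\log}(\Lambda)<2a$, we can choose a large $R$ and shift $\Lambda$ so that
the set $S=\{\lambda\in\Lambda:|x_\lambda|\le R\}$ has $N\le4a(R-T)$ points. Put
\begin{equation*}
    U(x)=\frac12\sum_{\lambda\in S}|x-x_\lambda|,
\end{equation*}
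and let $s$ be a point where $U(x)-ax^2$ attains its maximum over $\R$. The slope of $U$
jumps upward at each $x_\lambda$, $\lambda\in S$, so $s$ is none of these points.
Therefore $2as=U'(s)$, and $|s|\le N/(4a)\le R-T$.

Take $c=e^{-s}$ and $\Gamma=cS$. As $[s-T,s+T]\subset[-R,R]$, the set $\Gamma$ contains
the required points. Finally,
\begin{equation*}
    u_\Gamma(x)=U(s+x)-U(s)-U'(s)x\le a(s+x)^2-as^2-2asx=ax^2.
\end{equation*}
The first equality holds because both sides are continuous and piecewise linear, vanish
near $0$, and have the same jumps of slope. The inequality expresses the maximality at
$s$.
\end{proof}

\subsubsection{Example}
Set
\begin{equation*}
    \eta=L^{-3/2},\qquad a=\alpha(1+\eta)(1-\eta/2).
\end{equation*}
Since $0<\eta<1$, we have $a>\alpha$, and Lemma \ref{lem: center} applies with $T=L+1$.
Proposition \ref{prop: test} is unaffected by a shift of $\Lambda$, so we may assume
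$c=1$. Stretch $\Gamma$ to
\begin{equation*}
    \Gamma'=\{\gamma|\gamma|^\eta:\gamma\in\Gamma\}.
\end{equation*}
This multiplies each $x_\gamma$ by $1+\eta$ and keeps the arguments, so $\Gamma'$ is
separated with the same constant $d$. Our test function is
\begin{equation*}
    F(z)=F_L(z)=|G_{\Gamma'}(z)|e^{-\alpha x_z^2}.
\end{equation*}
It lies in $\W\cap L^p$ because $G_{\Gamma'}$ is a Laurent polynomial. Put
$v(x)=u_{\Gamma'}(x)-\alpha x^2$. Lemmas \ref{lem: product} and \ref{lem: center} give,
respectively,
\begin{gather}
    F(z)\lesssim e^{v(x_z)}\min\bigl(1,d_{\log}(z,\Gamma')\bigr),\label{eq: F upper}\\
    v(x)=(1+\eta)\,u_\Gamma\Bigl(\frac x{1+\eta}\Bigr)-\alpha x^2
    \le\frac{ax^2}{1+\eta}-\alpha x^2=-\frac{\alpha\eta}2x^2.\label{eq: v upper}
\end{gather}

\subsubsection{Estimate on \texorpdfstring{$\|F\|_p$}{the norm}}
By Jensen's formula, the mean of $\log|1-\zeta|$ over $|\zeta|=r$ is $(\log r)_+$.
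Applying this to each factor of $G_{\Gamma'}$, we see that $v(x)$ is the mean of
$\log F$ over the circle $x_z=x$. Hence
\begin{equation}\label{eq: F lower}
    e^{v(x_z)}\le F^*(z).
\end{equation}
In particular, $\|F\|_p\gtrsim F^*(1)\ge e^{v(0)}=1$ by Lemma \ref{lem: upper}.

\subsubsection{Estimate on \texorpdfstring{$\|F\|_{p,e^t\Lambda}$}{the restriction}}
Let $z=e^t\lambda$, where $\lambda\in\Lambda$ and $|t|\le1$.

Suppose first that $|x_z|\le L$. Then $|x_\lambda|\le L+1$, so $\lambda\in\Gamma$ and
\begin{equation*}
    d_{\log}(z,\Gamma')\le|t|+\eta|x_\lambda|\le|t|+2L^{-1/2}.
\end{equation*}
By \eqref{eq: F upper} and \eqref{eq: F lower}, $F(z)\lesssim(L^{-1/2}+|t|)F^*(z)$. By
Lemma \ref{lem: upper} for the set $e^t\Lambda$, the $\ell^p$ norm of $F$ over these
points is $\lesssim(L^{-1/2}+|t|)\|F\|_p$.

Suppose now that $|x_z|>L$. Then $\eta x_z^2\ge|x_z|^{1/2}$, so \eqref{eq: F upper} and
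\eqref{eq: v upper} give
\begin{equation*}
    F(z)\lesssim e^{-\frac\alpha2|x_z|^{1/2}}
    \le e^{-\frac\alpha4L^{1/2}}e^{-\frac\alpha4|x_z|^{1/2}}
    \lesssim L^{-1/2}e^{-\frac\alpha4|x_z|^{1/2}}.
\end{equation*}
By \eqref{eq: count}, the $\ell^p$ norm of $F$ over these points is
$\lesssim L^{-1/2}\lesssim L^{-1/2}\|F\|_p$.

Together, the two cases give \eqref{eq: test}. Proposition \ref{prop: test} and Theorem
\ref{thrm: main} are proved. \hfill\qedsymbol

\begin{thebibliography}{BDHK15}

\bibitem[ALZ24]{ALZ}
L. D. Abreu, F. Luef and M. Ziyat,
\emph{Beurling density theorems for sampling and interpolation on the flat cylinder},
arXiv:2412.21094.

\bibitem[BB23]{BB}
A. Baranov and Yu. Belov,
\emph{Irregular sampling for hyperbolic secant type functions},
arXiv:2312.10174.

\bibitem[BDHK15]{BDHK}
A. Baranov, A. Dumont, A. Hartmann and K. Kellay,
\emph{Sampling, interpolation and Riesz bases in small Fock spaces},
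J. Math. Pures Appl. \textbf{103} (2015), 1358--1389.

\bibitem[BM25]{BM}
Yu. Belov and M. Mironov,
\emph{Shift-invariant sampling in two-sided small Fock spaces},
arXiv:2511.20485.

\bibitem[Beu89]{Beurling}
A. Beurling,
\emph{The Collected Works of Arne Beurling. Vol. 2: Harmonic Analysis},
Birkh\"auser, Boston, 1989.

\bibitem[BGL10]{BGL}
A. Borichev, K. Gr\"ochenig and Yu. Lyubarskii,
\emph{Frame constants of Gabor frames near the critical density},
J. Math. Pures Appl. \textbf{94} (2010), 170--182; arXiv:0909.4937.

\bibitem[BL10]{BL}
A. Borichev and Yu. Lyubarskii,
\emph{Riesz bases of reproducing kernels in Fock-type spaces},
J. Inst. Math. Jussieu \textbf{9} (2010), 449--461.

\bibitem[GRS18]{GRS}
K. Gr\"ochenig, J. L. Romero and J. St\"ockler,
\emph{Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive
functions},
Invent. Math. \textbf{211} (2018), 1119--1148.

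\bibitem[KO26]{KO}
K. Kellay and Y. Omari,
\emph{Complete interpolating sequences for Fock type spaces},
arXiv:2603.14679.

\bibitem[Lyu92]{Lyu}
Yu. Lyubarskii,
\emph{Frames in the Bargmann space of entire functions},
in: Entire and Subharmonic Functions, Adv. Soviet Math. \textbf{11},
Amer. Math. Soc., 1992, 167--180.

\bibitem[Mir25]{Mir}
M. Mironov,
\emph{A uniform approach to complete interpolating sequences for small Fock spaces with
$p>0$},
arXiv:2511.18620.

\bibitem[Sei92]{Seip}
K. Seip,
\emph{Density theorems for sampling and interpolation in the Bargmann--Fock space I},
J. Reine Angew. Math. \textbf{429} (1992), 91--106.

\bibitem[SW92]{SW}
K. Seip and R. Wallst\'en,
\emph{Density theorems for sampling and interpolation in the Bargmann--Fock space II},
J. Reine Angew. Math. \textbf{429} (1992), 107--113.

\end{thebibliography}

\end{document}
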